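\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathcal R}
\newcommand{\G}{\mathcal G}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Pluripolar hulls, pseudoconcave sets and closed currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a pluripolar pseudoconcave set which lies properly over a parabolic plane domain always contains the support of a non-zero positive closed current. Over every other plane domain we construct a complete pluripolar pseudoconcave set which carries no positive closed current, not even locally, and no portion of which is a limit of analytic curves. As a corollary we obtain a polynomial hull which can nowhere be approximated by analytic curves. We also construct an analytic function in the unit disk for which the closure of the pluripolar hull of the graph has this property over an annulus. For closed currents this answers a question of Edlund and J\"oricke.
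\end{abstract}
\maketitle

\section{Introduction}\noindent
A subset $E$ of a domain $\Omega\subset\C^2$ is pluripolar if, locally, it lies in the $-\infty$ set of a plurisubharmonic function $u\not\equiv-\infty$. Josefson \cite{Jo} proved that one global function always suffices. If $E$ is the whole $-\infty$ set of a plurisubharmonic function on $\Omega$, it is complete pluripolar in $\Omega$. Often the value $-\infty$ spreads from $E$ to further points. These points form the \emph{pluripolar hull} \cite{LP},
\[
E^*_\Omega=\{p\in\Omega:\ u(p)=-\infty\ \text{ for all } u\in PSH(\Omega)\text{ with }u|_E\equiv-\infty\}.
\]
The basic question is what kind of analytic structure is responsible for the spreading.

We write $\D$ for the unit disk, $\Gamma_f(A)$ for the graph of a function $f$ over $A\subset\C$, and $\pi_1(z,w)=z$. The fiber of a set $X\subset\C^2$ over $z$ is $X(z)=\{w:(z,w)\in X\}$.

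For graphs of analytic functions it was first expected that analytic continuation is the only mechanism \cite{LMP}. Edigarian and Wiegerinck \cite{EW} showed that it is not. Edlund and J\"oricke \cite{EJ} then found that fine analytic continuation also produces points of the hull (see also \cite{EMW}). For general sets even finely analytic curves may be absent from the hull \cite{EM}.

A weaker kind of analytic structure survives in these examples and in their ancestors. The polynomial hulls without analytic disks of Stolzenberg \cite{St} and Wermer \cite{We} are Hausdorff limits of analytic curves, and so are the pluripolar hulls of \cite{EM}. Wermer's sets also support positive closed currents \cite{DS2,Du}. The infinitely sheeted hull in \cite[Example 5]{EJ} is approximated by curves as well. Edlund and J\"oricke asked whether the hull of a graph contains limits of analytic varieties, and whether it is related to a positive $(1,1)$-current \cite[Problems 3 and 5]{EJ}.

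Such questions need a hypothesis which excludes hulls lying over nowhere dense sets, like the one in \cite[Example 4]{EJ}. We work with Oka's pseudoconcave sets.

\begin{Def}
Let $D\subset\C$ be a domain. A relatively closed set $X\subset D\times\C$ is \emph{pseudoconcave over $D$} if $\pi_1:X\to D$ is proper and onto, and the open set $(D\times\C)\smallsetminus X$ is pseudoconvex.
\end{Def}

\begin{Def}
Let $U\subset D$ be open. We say that $X$ \emph{carries a closed current over $U$} if on some open set $\Omega\subset U\times\C$ there is a non-zero positive closed $(1,1)$-current with support in $X$. We say that $X$ \emph{contains a limit of curves over $U$} if in some such $\Omega$ there is a sequence of closed analytic curves whose set of cluster points in $\Omega$ is non-empty and lies in $X$.
\end{Def}

Both properties are local, and $\Omega$ may be as small as we please.

{\bf Example 1.} Let $X$ be the set of all values of $\sum\pm c_n\sqrt{z-a_n}$, where the $a_n$ are dense in $\C$ and $c_n\ne0$ tend to zero rapidly. This is a set of Wermer's type. It is pluripolar and pseudoconcave over $\C$. It is the limit of the algebraic curves given by the partial sums, and the normalized currents of integration over these curves converge to a closed current on $X$.

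In this example the current comes from the way $X$ was built. Our first result says that it is forced by pluripolarity. Recall that $D$ is \emph{parabolic} if every negative subharmonic function on $D$ is constant. This happens exactly when $\C\smallsetminus D$ is polar. Otherwise $D$ has a Green function.

\begin{Thm}\label{T1}
Let $D$ be parabolic, and let $X$ be pluripolar and pseudoconcave over $D$. Then there is a non-zero positive closed $(1,1)$-current on $D\times\C$ with support in $X$.
\end{Thm}

Nothing is assumed about the growth of the fibers. For all other domains the conclusion fails, even locally.

\begin{Thm}\label{T2}
Let $D$ have a Green function. Then there is a set $X$, pseudoconcave over $D$ and complete pluripolar in $D\times\C$, which carries no closed current and contains no limit of curves over $D$.
\end{Thm}

Thus \emph{every pluripolar pseudoconcave set over $D$ carries a closed current if and only if $\C\smallsetminus D$ is polar.} The two theorems have the following consequences.

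\begin{Cor}\label{C1}
Every pluripolar set $X$ which is pseudoconcave over $\C$ contains a non-empty Hausdorff limit of analytic curves of $\C^2$. If no proper subset of $X$ is pseudoconcave over $\C$, then $X$ itself is such a limit.
\end{Cor}
\begin{proof}
Duval and Sibony \cite{DS1} proved that the support of a positive closed $(1,1)$-current on $\C^2$ is a Hausdorff limit of analytic curves. The support of the current in Theorem \ref{T1} is pseudoconcave over $\C$.
\end{proof}

\begin{Cor}\label{C2}
There is a compact set $K\subset\partial\D\times\C$ whose polynomial hull $\widehat K$ is pluripolar and projects onto $\overline\D$, but carries no closed current and contains no limit of curves over $\D$.
\end{Cor}
\begin{proof}
Take $X$ from Theorem \ref{T2} with $D=\{|z|<2\}$, and put $K=X\cap\{|z|=1\}$. By the maximum principle (Theorem \ref{Sl} below), $\widehat K\supset X\cap\{|z|\le1\}$. Equality holds because $X$ is complete pluripolar in the convex domain $D\times\C$.
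\end{proof}

We know of no earlier polynomial hull which is nowhere approximable by analytic curves. The same phenomenon occurs for the hull of a graph.

\begin{Thm}\label{T3}
There is an analytic function $f$ in $\D$ such that the set $K=\overline{(\Gamma_f(\D))^*_{\C^2}}$ has the following properties. It is compact and complete pluripolar in $\C^2$, and its part over $\{|z|<2\}$ is pseudoconcave over this disk. Over the annulus $\{1<|z|<2\}$ it carries no closed current and contains no limit of curves.
\end{Thm}

So Problem 5 of \cite{EJ} has a negative answer if one asks for a closed current on the closure of the hull, even when this closure is pluripolar and pseudoconcave over a disk. By Theorem \ref{T1} the answer is positive when the closure is pluripolar and pseudoconcave over $\C$. Problem 3 of \cite{EJ} is stated for interior points of the projection of the hull itself. Theorem \ref{T3} answers its analogue for the closure; we do not address the literal form.

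The proof of Theorem \ref{T1} starts from Yamaguchi's theorem \cite{Ya} that the logarithm of the capacity of $X(z)$ is subharmonic. We thicken the fibers and perturb the capacity by a small weight. Over a parabolic base the unperturbed term is asymptotically constant, and the first variation then forces the equilibrium measures to move holomorphically.

For Theorem \ref{T2} we use the action of a free product on the ends of its tree, which has no invariant measure. The link between closed currents on laminations and invariant transverse measures is due to Plante and Sullivan \cite{Pl,Su}. The Green function of $D$ allows us to realize this action with polar fibers. Adding up small multivalued terms is Wermer's idea \cite{We}. Completeness of the limit set is obtained as in \cite{EM}, and the lacunary term in the proof of Theorem \ref{T3} is modeled on \cite{LMP}.

The following questions remain.

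{\bf Problem 1.} Does Theorem \ref{T1} hold if the fibers are only assumed to have Hausdorff dimension zero?

{\bf Problem 2.} Does every non-empty closed pluripolar subset of $\C^2$ with pseudoconvex complement carry a closed current, without the assumption that a projection is proper?

Theorem \ref{T1} is proved in Section \ref{S2}, and Theorems \ref{T2} and \ref{T3} in Section \ref{S3}.

\section{Non-trivial currents}\label{S2}

In this section we prove Theorem \ref{T1}. For a probability measure $\nu$ on $\C$ put
\[
I(\nu)=\iint\log\frac1{|w-w'|}\,d\nu(w)\,d\nu(w').
\]
For a non-polar compact set $E\subset\C$ and a real continuous function $q$ on $E$ put
\[
F(E,q)=\sup\Big\{\int q\,d\nu-I(\nu):\ \nu\text{ is a probability measure on }E\Big\}.
\]
The number $R=-F(E,0)$ is the Robin constant of $E$. It is the energy of the equilibrium measure $\mu$, and the potential of $\mu$ equals $R$ on $E$ outside a polar set. We need two known results.

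\begin{Thm}[S{\l}odkowski \cite{Sl}]\label{Sl}
If $X$ is pseudoconcave over $D$ and $\Phi$ is plurisubharmonic on $D\times\C$, then $z\mapsto\max_{w\in X(z)}\Phi(z,w)$ is subharmonic or identically $-\infty$.
\end{Thm}

\begin{Thm}[{\cite[Section III.1]{ST}}]\label{Fek}
As $N\to\infty$, the maximum over $E^N$ of
\begin{equation}\label{fek}
\frac1{N(N-1)}\sum_{i\ne k}\log|w_i-w_k|+\frac1N\sum_i q(w_i)
\end{equation}
decreases to $F(E,q)$.
\end{Thm}

For $r>0$ let $X^r(z)=\{w:\dist(w,X(z))\le r\}$.

\begin{Lem}\label{L1}
Let $X$ be pseudoconcave over $D$, and let $q$ be continuous and plurisubharmonic on $D\times\C$. Then $z\mapsto F(X^r(z),q(z,\cdot))$ is subharmonic.
\end{Lem}
\begin{proof}
Let $\Phi(z,w,\zeta)$ be plurisubharmonic on $D\times\C\times\C^m$. Then so is the function $\max_{|\eta|\le r}\Phi(z,w+\eta,\zeta)$. Its maximum over $w\in X(z)$ is upper semicontinuous in $(z,\zeta)$, because $X$ is closed and proper over $D$. This maximum is subharmonic on lines $\zeta=az+b$ by Theorem \ref{Sl}. On lines where $z$ is constant it is subharmonic as a supremum of subharmonic functions. Hence $\max_{w\in X^r(z)}\Phi(z,w,\zeta)$ is plurisubharmonic.

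Apply this $N$ times to \eqref{fek}, with $q(z,w_i)$ in place of $q(w_i)$. The maximum over $X^r(z)^N$ is subharmonic in $z$. Now use Theorem \ref{Fek}.
\end{proof}

The next lemma says that for a set of small capacity, a weight has only a small second order effect.

\begin{Lem}\label{L2}
Let $M\ge1$, and let $E\subset\{|w|\le M\}$ be compact, with equilibrium measure $\mu$ and finite Robin constant $R\ge1$. Let $q$ be a real function on this disk whose supremum norm and Lipschitz constant are at most $M$. Then for all $s>0$
\[
0\le F(E,sq)+R-s\int q\,d\mu\le C\,\frac{s^2+s}R,
\]
where $C$ depends only on $M$.
\end{Lem}
\begin{proof}
The first inequality follows by taking $\nu=\mu$. For the second we use the kernel $k(w,w')=\log(2M/|w-w'|)$, which is non-negative and positive definite on the disk. Denote the corresponding mutual energy by $\langle\cdot,\cdot\rangle$, and put $R'=R+\log2M$.

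Let $\nu$ be a probability measure on $E$ of finite energy, and let $\sigma=\nu-\mu$. The $k$-potential of $\mu$ equals $R'$ almost everywhere with respect to $\mu$ and $\nu$. Hence $a^2:=\langle\sigma,\sigma\rangle=I(\nu)-R$.

The function $(q(w')-q(w))\,k(w,w')$ is bounded. So the $k$-potential of $q\mu$ equals $R'q+O(1)$ almost everywhere with respect to $\mu$ and $\nu$, and
\[
\langle q\mu,\sigma\rangle=R'\int q\,d\sigma+O(1).
\]
Also $\langle q\mu,q\mu\rangle\le M^2R'$. The Cauchy--Schwarz inequality gives
\[
\Big|\int q\,d\sigma\Big|\le \frac{Ma}{\sqrt R}+\frac CR .
\]
Therefore
\[
s\int q\,d\nu-I(\nu)+R-s\int q\,d\mu\le\frac{sMa}{\sqrt R}-a^2+\frac{Cs}R\le\frac{M^2s^2}{4R}+\frac{Cs}R.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $R_r(z)$ be the Robin constant of $X^r(z)$, and $\mu_{z,r}$ its equilibrium measure. By Lemma \ref{L1} the functions $R_r$ are superharmonic. As $r\downarrow0$ they increase to the Robin constant of $X(z)$. Almost every fiber is polar, since $X$ is pluripolar. So the limit is identically $+\infty$, and all fibers are polar. By Dini's theorem $R_r\to\infty$ locally uniformly.

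Let $\Lambda_r$ be the mean value of $R_r$ over a fixed disk $B\Subset D$. The functions $-R_r/\Lambda_r$ are subharmonic, have mean $-1$ over $B$, and are negative on any given compact set for small $r$. Along a sequence $r\to0$ they converge in $L^1_{loc}$ to a non-positive subharmonic function on $D$. Since $D$ is parabolic, the limit is constant. From now on $r$ runs through this sequence, so that
\begin{equation}\label{const}
R_r/\Lambda_r\to1\quad\text{in }L^1_{loc}(D).
\end{equation}
By Hartogs' lemma, $R_r\ge\Lambda_r/2$ on any given compact set for small $r$.

Let $q$ be smooth and plurisubharmonic on $D\times\C$, and put $m_r(z)=\int q(z,w)\,d\mu_{z,r}(w)$. This is a Borel function, because the equilibrium measure is a Borel function of the compact set. Fix $t>0$. By Lemma \ref{L1}, the function $F_r(z)=F(X^r(z),t\Lambda_rq(z,\cdot))$ is subharmonic. Lemma \ref{L2} with $s=t\Lambda_r$ shows that on a given compact set, for small $r$,
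\[
\Big|m_r-\frac{F_r}{t\Lambda_r}-\frac1t\,\frac{R_r}{\Lambda_r}\Big|\le C\Big(t+\frac1{\Lambda_r}\Big),
\]
with $C$ independent of $t$ and $r$.

Let $\chi\ge0$ be a test function on $D$, and let $dA$ denote area. We have $\int F_r\,\Delta\chi\,dA\ge0$, and $\int(R_r/\Lambda_r)\,\Delta\chi\,dA\to0$ by \eqref{const}. Hence $\liminf\int m_r\,\Delta\chi\,dA\ge-C't$. As $t$ was arbitrary,
\begin{equation}\label{sub}
\liminf_{r\to0}\int m_r\,\Delta\chi\,dA\ge0 .
\end{equation}

Passing to a subsequence, we may assume that the measures $d\mu_{z,r}(w)\,dA(z)$ converge weakly to a measure $\mathbf m$. It is supported on $X$ and projects to $dA$. By \eqref{sub}, the projection of $q\,\mathbf m$ has non-negative Laplacian for every smooth plurisubharmonic $q$.

Let $M_l\,dA$ be the projection of $w^l\,\mathbf m$, $l\ge0$. Take for $q$ the real and imaginary parts of $\pm w^l$ and $\pm zw^l$. We find that both $M_l$ and $zM_l$ are harmonic. Since $\Delta(zM_l)=z\Delta M_l+4\,\partial M_l/\partial\bar z$, the functions $M_l$ are holomorphic.

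For $z\in D$ restrict $\mathbf m$ to the part of $X$ over a small disk centered at $z$, normalize it, and project it to the $w$-plane. By the mean value property the resulting measure has moments $M_l(z)$. Shrinking the disk, we obtain as a weak cluster point a probability measure $\mu_z$ on $X(z)$ with $\int w^l\,d\mu_z=M_l(z)$. Put
\[
u(z,\zeta)=\int\log|\zeta-w|\,d\mu_z(w).
\]

We claim that $u$ is pluriharmonic outside $X$. Let $(z_0,\zeta_0)\notin X$. Since $X(z_0)$ is polar, some ray from $\zeta_0$ misses it. So for $(z,\zeta)$ near $(z_0,\zeta_0)$, the sets $\zeta-X(z)$ stay in a fixed compact subset of the plane slit along a ray from $0$. By Runge's theorem a branch of the logarithm is a uniform limit of polynomials $p$ on this compact set. Each integral $\int p(\zeta-w)\,d\mu_z(w)$ is holomorphic in $(z,\zeta)$, and the claim follows.

The function $u$ is locally bounded above on $D\times\C$, and $X$ is closed and pluripolar. Hence $u$ extends from the complement of $X$ to a plurisubharmonic function $\tilde u$. The current $dd^c\tilde u$ is positive, closed and supported in $X$. It is not zero, because $\tilde u(z,\zeta)=\log|\zeta|+o(1)$ as $\zeta\to\infty$.
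\end{proof}

\section{Sets which carry no closed current}\label{S3}

In this section we prove Theorems \ref{T2} and \ref{T3}. Throughout, $D$ has a Green function. We use the following known results.

\begin{Thm}[Col\c toiu \cite{Co}, Zeriahi \cite{Ze}]\label{Col}
Let $Z$ be a closed subset of a pseudoconvex domain $\Omega$. Suppose that each point of $Z$ has a neighborhood in which $Z$ is complete pluripolar. Then there is a plurisubharmonic function on $\Omega$ which is $-\infty$ on $Z$ and is finite and continuous outside $Z$.
\end{Thm}

\begin{Thm}[H\"ormander's estimate, see {\cite[Ch.~VIII, \S6]{De}}]\label{Hor}
Let $\varphi$ be a smooth subharmonic function on an open Riemann surface. Let $v$ be a smooth compactly supported $(1,1)$-form, and suppose that $\varphi$ is strictly subharmonic on the support of $v$. Then there is a smooth $(1,0)$-form $\alpha$ with $\bar\partial\alpha=v$ and $\int i\alpha\wedge\bar\alpha\,e^{-\varphi}<\infty$.
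\end{Thm}

We begin with the obstruction to closed currents. Let $X\subset D\times\C$ be closed and proper over $D$. Call $X$ \emph{paradoxical over a disk $B$} if there are three loops $\ell_i:[0,1]\to B$ with a common base point $z_*$, and splittings
\[
X(\ell_i(t))=A_i(t)\cup A_i'(t),\qquad i=1,2,3,
\]
into disjoint compact sets depending continuously on $t$, such that
\begin{itemize}
\item[(a)] the sets $A_1(0),A_2(0),A_3(0)$ form a partition of $X(z_*)$;
\item[(b)] $A_i(1)=A_i'(0)$ for each $i$.
\end{itemize}

\begin{Lem}\label{L3}
Suppose that the fibers of $X$ are polar, and that each disk in the open set $U$ contains a disk over which $X$ is paradoxical. Then $X$ carries no closed current and contains no limit of curves over $U$.
\end{Lem}
\begin{proof}
Let $(z_0,w_0)\in X$, $z_0\in U$. Almost every circle about $w_0$ misses the polar set $X(z_0)$. So there are arbitrarily small bidisks $U_0\times\Delta$ about $(z_0,w_0)$ with $X\cap(\overline U_0\times\partial\Delta)=\emptyset$.

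Suppose $(z_0,w_0)$ lies in the support of a positive closed current on $X$. Restrict the current to such a bidisk and extend it by zero. This gives a positive closed current $T\ne0$ on $U_0\times\C$ with support in $X$.

Let $z\in U_0$, and let $A$ be open and closed in $X(z)$. Choose disjoint open sets $O\supset A$ and $O'\supset X(z)\smallsetminus A$. The fibers over points near $z$ lie in $O\cup O'$. Hence, near $z$, the direct image under $\pi_1$ of the part of $T$ with $w\in O$ is a closed current of degree zero, that is, a constant $m(z,A)$. This number is additive in $A$, and it does not change when $(z,A)$ moves continuously. In particular $m=m(z,X(z))$ is independent of $z$.

Now take a disk in $U_0$ over which $X$ is paradoxical. Moving along $\ell_i$ and using (b), we get
\[
m(z_*,A_i(0))=m(z_*,A_i'(0))=m/2 .
\]
By (a), $m=3m/2$, so $m=0$. Thus $T\wedge i\,dz\wedge d\bar z=0$, and positivity gives $T=a\,i\,dz\wedge d\bar z$. Since $T$ is closed, the coefficient $a$ is independent of $w$. It vanishes for large $w$, so $T=0$, a contradiction.

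Suppose next that $(z_0,w_0)$ is a cluster point of curves $V_k$, all of whose cluster points lie in $X$. For infinitely many $k$, the set $V_k\cap(U_0\times\Delta)$ is the zero set of a monic polynomial $P_k$ in $w$ of degree $d_k\ge1$, with coefficients holomorphic in $U_0$. A subsequence of $d_k^{-1}\log|P_k|$ converges to a plurisubharmonic function $u$ on $U_0\times\C$. It is pluriharmonic outside $X$ and grows like $\log|w|$. So $dd^cu$ is a non-zero closed current on $X$, which we have just excluded.
\end{proof}

We now describe the building block. Let $\G$ be the free product of three groups of order two, with generators $s_1,s_2,s_3$ and identity $e$. Write $|\gamma|$ for the word length. Let $\Xi$ be the compact space of infinite reduced words, and $\Xi_i$ the set of words which begin with $s_i$. The group acts on $\Xi$ by left multiplication, all orbits are dense, and
\begin{equation}\label{par}
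s_i\,\Xi_i=\Xi\smallsetminus\Xi_i .
\end{equation}
Put $b(\xi)=i$ for $\xi\in\Xi_i$.

Fix a disk $B\Subset D$ and a number $\lambda\ge4$. Take three disjoint closed disks $\Delta_i\subset B$, and let $G_i>0$ be the Green function of $D$ with pole at the center of $\Delta_i$. Choose $\tau>0$ so small that
\begin{equation}\label{tau}
g:=\tau(G_1+G_2+G_3)<\frac1{2\lambda}\quad\text{on }\partial\Delta_1\cup\partial\Delta_2\cup\partial\Delta_3 .
\end{equation}
Then choose closed segments $\sigma_i$ through the centers, inside the open disks, so short that $\tau G_i>2$ on $\sigma_i$. We call them the \emph{slits}.

For each $\gamma\in\G$ take a copy of $D$ cut along the three slits, and denote its points by $(z,\gamma)$. Glue sheet $\gamma$ to sheet $\gamma s_i$ crosswise along $\sigma_i$. The result is an open Riemann surface $\R$ with a projection $\pi:\R\to D$, simply branched over the six endpoints of the slits. The group $\G$ acts on $\R$ by $\gamma'(z,\gamma)=(z,\gamma'\gamma)$, transitively on each fiber.

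\begin{Lem}\label{L4}
Suppose $x_0\in\R$ is not a branch point. Then there is a holomorphic function $\phi$ on $\R$ with $\phi(x_0)=1$ and $\phi(\gamma x_0)=0$ for $\gamma\ne e$, which has the following decay. For each compact set $L\subset D$ there are $c,C>0$ such that
\begin{equation}\label{decay}
|\phi(z,\gamma)|\le C\exp(-c\lambda^{|\gamma|}),\qquad z\in L,\ \gamma\in\G .
\end{equation}
\end{Lem}
\begin{proof}
We first construct a weight. Let $\vartheta$ be a smooth concave non-decreasing function with $\vartheta(t)=t$ for $t\le1/2$ and $\vartheta(t)=1$ for $t\ge2$. On sheet $\gamma$ put
\[
c_i=\lambda^{\max(|\gamma|,|\gamma s_i|)},\qquad S=\tau\sum_ic_iG_i .
\]
Let $h=c_i\,\vartheta(S/c_i)$ on $\Delta_i$, and $h=S$ elsewhere. By \eqref{tau}, $S<c_i/2$ on $\partial\Delta_i$, so the two definitions match. Near $\sigma_i$ we have $h=c_i$, and this constant is the same on the sheets $\gamma$ and $\gamma s_i$. So $h$ is smooth and superharmonic on $\R$, and
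\begin{equation}\label{h}
h(z,\gamma)\ge\lambda^{|\gamma|}\min(1/2,\tau G_1(z)).
\end{equation}

Let $z_0=\pi(x_0)$. Let $\chi$ be a cut-off function which equals $1$ near $x_0$ and is supported in a small one-sheeted disk. Apply Theorem \ref{Hor} with
\[
\varphi=|z|^2-h,\qquad v=\frac{\bar\partial\chi\wedge dz}{z-z_0}.
\]
The form $\omega=\chi\,dz-(z-z_0)\alpha$ is holomorphic. The quotient $\omega/dz$ equals $1$ at $x_0$ and $0$ at the other points over $z_0$. It has at most simple poles at the branch points. Put $\phi=p(z)\,\omega/dz$, where the polynomial $p$ vanishes at the six endpoints and $p(z_0)=1$.

By \eqref{h}, the integral of $|\phi(z,\gamma)|^2$ over a given compact subset of $D$ is at most $C\exp(-c\lambda^{|\gamma|})$. The function $|\phi(z,\gamma)|^2+|\phi(z,\gamma s_i)|^2$ is subharmonic in $D$ outside the two slits other than $\sigma_i$. The sub-mean value inequality now gives \eqref{decay}.
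\end{proof}

Call a continuous function $y$ on $\R\times\Xi$ \emph{admissible} if it satisfies three conditions:
\begin{itemize}
\item[(i)] $y(x,\xi)$ is holomorphic in $x$;
\item[(ii)] $y(\gamma x,\gamma\xi)=y(x,\xi)$ for all $\gamma\in\G$;
\item[(iii)] for $x$ in any given compact set, $|y(x,\xi)-y(x,\xi')|\le C\exp(-c\lambda^n)$ whenever $\xi$ and $\xi'$ have the same first $n+1$ letters.
\end{itemize}
Admissible functions form a vector space. By (ii), the compact set $Y(z)=y(x,\Xi)$ depends only on $z=\pi(x)$, and it varies continuously with $z$.

Put $\delta=\log2/\log\lambda$. There are $3\cdot2^n$ reduced words of length $n+1$. So (iii) has the following consequence, for $x$ in a given compact set and $R\ge1$:
\begin{equation}\label{ent}
\text{$\Xi$ splits into at most $CR^{\delta}$ classes on which $y(x,\cdot)$ varies by at most $e^{-R}$.}
\end{equation}
The classes do not depend on $x$.

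\begin{Lem}\label{L5}
If $x_0\in\R$ is not a branch point, there is an admissible function $y$ with $y(x_0,\xi)=b(\xi)$ for all $\xi$.
\end{Lem}
\begin{proof}
Take $\phi$ from Lemma \ref{L4} and put
\[
y(x,\xi)=\sum_{\gamma\in\G}b(\gamma\xi)\,\phi(\gamma x).
\]
By \eqref{decay} the series converges locally uniformly. Conditions (i) and (ii) and the value at $x_0$ are then clear. If $\xi$ and $\xi'$ have the same first $n+1$ letters, then $b(\gamma\xi)=b(\gamma\xi')$ for $|\gamma|\le n$. Together with \eqref{decay} this gives (iii).
\end{proof}

We shall use a sequence of blocks $\R_k$, with $\lambda_k=2^{2^{k+1}}$, so that $\sum\delta_k=1/2$. Given admissible functions $y_k$ on them, define $X_j\subset D\times\C$ by
\[
X_j(z)=Y_1(z)+\dots+Y_j(z).
\]

\begin{Lem}\label{L6}
The set $X_j$ is pseudoconcave over $D$ and complete pluripolar in $D\times\C$.
\end{Lem}
\begin{proof}
Fix $z_0\in D$. For small $\zeta$ there are holomorphic maps $\zeta\mapsto x_k(\zeta)\in\R_k$ with $\pi(x_k(\zeta))=z_0+\zeta^2$. For $\theta=(\xi_1,\dots,\xi_j)\in\Xi^j$ put
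\[
w_\theta(\zeta)=\sum_{k\le j}y_k(x_k(\zeta),\xi_k),\qquad
q_\theta(z_0+\zeta^2,w)=(w-w_\theta(\zeta))(w-w_\theta(-\zeta)).
\]
Over a small disk $U_0$ about $z_0$, the closed set $X_j$ is the union of the curves $\{q_\theta=0\}$. Hence its complement is locally pseudoconvex, and so pseudoconvex.

By \eqref{ent}, $\Xi^j$ splits into $N\le C\sqrt R$ classes on which $w_\theta$ varies by at most $je^{-R}$. Choose one $\theta$ in each class, and let $v_R$ be the average of the $N$ functions $\log|q_\theta|$. On $U_0\times\C$ we have
\[
2\log\dist(w,X_j(z))\le v_R\le C+2\log(1+|w|).
\]
At a point of $X_j$ one of the $|q_\theta|$ is at most $Ce^{-R}$ and the others are at most $C$. So $v_R\le C-c\sqrt R$ on $X_j$. The series $\sum_nn^{-2}v_{n^4}$ therefore defines a plurisubharmonic function on $U_0\times\C$ whose $-\infty$ set is exactly $X_j$. Now apply Theorem \ref{Col}.
\end{proof}

Fix compact sets $L_1\subset L_2\subset\dots$ whose interiors exhaust $D$.

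\begin{Lem}\label{L7}
Let $Z\subset D\times\C$ be complete pluripolar, with non-empty compact fibers which depend continuously on $z$, and let $j\ge1$. There are a number $\varepsilon(Z,j)\in(0,1/j)$ and a plurisubharmonic function $\psi_{Z,j}\ge-1$ on $D\times\C$ such that on $Q_j=L_j\times\{|w|\le j\}$:
\begin{itemize}
\item $\psi_{Z,j}\le0$;
\item $\psi_{Z,j}=-1$ where $\dist(w,Z(z))\le\varepsilon(Z,j)$;
\item $\psi_{Z,j}\ge-2^{-j}$ where $\dist(w,Z(z))\ge1/j$.
\end{itemize}
\end{Lem}
\begin{proof}
Take the function of Theorem \ref{Col}, and subtract a constant to make it negative on $Q_j$. It is bounded on the compact subset of $Q_j$ where $\dist(w,Z(z))\ge1/j$. Multiply it by a small positive number, and take the maximum with $-1$.
\end{proof}

For a sequence of such sets $Z_j$, consider
\begin{equation}\label{psi}
\psi=\sum_j\psi_{Z_j,j}.
\end{equation}
On each compact set all but finitely many terms are non-positive. The sum is $-\infty$ at $(z,w)$ if $\dist(w,Z_j(z))\le\varepsilon(Z_j,j)$ for all large $j$. It is finite at $(z,w)$ if $\liminf_j\dist(w,Z_j(z))>0$, and it is plurisubharmonic as soon as one such point exists.

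\begin{proof}[Proof of Theorem \ref{T2}]
For later use we work over an arbitrary non-empty open set $U\subset D$. The theorem is the case $U=D$. Let $U_1,U_2,\dots$ be disks which form a base for the topology of $U$.

We choose the blocks and the functions $y_j$ by induction. At the end of step $j$ we fix a number $\varepsilon_j>0$, and require of all later functions that
\begin{equation}\label{small}
|y_k|\le2^{-k}\varepsilon_j\quad\text{over }L_j\cup\overline B_j,\qquad k>j .
\end{equation}

At step $j$ choose a disk $B_j\Subset U_j$ which misses all earlier slits and loops, and build $\R_j$ with slits in $B_j$. Choose smooth loops $\ell_1,\ell_2,\ell_3$ in $B_j$ with a common base point $z_*$ off the slits. The loop $\ell_i$ is to cross $\sigma_i$ exactly once, at an interior point, and to miss the other two slits. Let $x_i^k(t)$ be the lift of $\ell_i$ to $\R_k$ which starts on sheet $e$. For $k\ne j$ this lift is closed, since $\ell_i$ meets no slit of step $k$. For $k=j$ we have $x_i^j(1)=s_ix_i^j(0)$.

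We claim that $y_j$ can be chosen so that \eqref{small} holds for the earlier steps and
\begin{equation}\label{sep}
\sum_{k\le j}y_k(x_i^k(t),\xi_k)\ne\sum_{k\le j}y_k(x_i^k(t),\xi_k')
\quad\text{whenever }\xi_j\in\Xi_i,\ \xi_j'\notin\Xi_i .
\end{equation}
Here $i$, $t$ and the other $\xi_k,\xi_k'$ are arbitrary. Let $\mathcal P$ be the compact set of all parameters $(i,t,\xi_1,\xi_1',\dots,\xi_j,\xi_j')$ which occur in \eqref{sep}.

By Lemma \ref{L5} and compactness, there are admissible functions $y^{(1)},\dots,y^{(p)}$ on $\R_j$ such that the differences
\[
d_l=y^{(l)}(x_i^j(t),\xi_j)-y^{(l)}(x_i^j(t),\xi_j')
\]
satisfy $\max_l|d_l|\ge1/2$ on $\mathcal P$. Let $d_0$ be the difference of the sums over $k<j$ in \eqref{sep}. We try $y_j=\sum_la_ly^{(l)}$, with $a$ in the unit ball of $\C^p$. Then \eqref{sep} fails exactly when $d_0+\sum a_ld_l$ vanishes somewhere on $\mathcal P$.

The functions $d_l$ are uniformly Lipschitz in $t$, by Cauchy's estimates. Together with \eqref{ent} this shows that for small $r$ the set $\mathcal P$ splits into $O(r^{-1}|\log r|^{C})$ classes, on which every $d_l$ varies by at most $r$. The vectors $a$ which fail on a given class satisfy $|d_0+\sum a_ld_l|\le Cr$ at one fixed point of that class. They form a set of volume $O(r^2)$. Letting $r\to0$, we see that the bad vectors form a null set. So there are arbitrarily small good vectors, and the claim is proved.

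By compactness, the two sides of \eqref{sep} differ by at least some $\rho_j>0$. By Lemma \ref{L6} we may apply Lemma \ref{L7} to $X_j$. Put $\varepsilon_j=\min(\rho_j/2,\varepsilon(X_j,j))$. This ends step $j$.

Define $X(z)=\sum_{k\ge1}Y_k(z)$. By \eqref{small}, the fibers of $X_j$ converge locally uniformly to those of $X$. So $X$ is closed and proper over $D$, and its fibers vary continuously. Its complement is the increasing union of the interiors of the sets $\bigcap_{j\ge k}\big((D\times\C)\smallsetminus X_j\big)$, hence pseudoconvex. The function \eqref{psi}, with $Z_j=X_j$, equals $-\infty$ exactly on $X$. Thus $X$ is complete pluripolar, and its fibers, being compact, are polar.

It remains to show that $X$ is paradoxical over each $B_j$. With the loops of step $j$, put
\[
A_i(t)=\Big\{\sum_{k\ge1}y_k(x_i^k(t),\xi_k):\ \xi_j\in\Xi_i,\ \text{the other $\xi_k$ arbitrary}\Big\}.
\]
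Define $A_i'(t)$ in the same way with $\xi_j\notin\Xi_i$. These compact sets vary continuously, and their union is $X(\ell_i(t))$. They are disjoint by \eqref{small} and the choice of $\varepsilon_j$.

At $t=0$ the lifts do not depend on $i$, which gives (a). Next, by (ii),
\[
y_j(x_i^j(1),\xi)=y_j(x_i^j(0),s_i\xi),
\]
while the other lifts are closed. So (b) follows from \eqref{par}. Lemma \ref{L3} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We run the previous construction with $D=\{|z|<3\}$ and $U=\{1<|z|<2\}$. Put $D'=\{|z|<2\}$, and take $L_1\supset\overline{D'}$. Fix $\xi^0\in\Xi$, and let
\[
e_k(z)=y_k((z,e),\xi^0).
\]
This function is holomorphic off the slits of step $k$. The sum $f_0=\sum e_k$ is analytic in $\D$, and its graph lies in $X$. We first arrange that the hull
\[
H=(\Gamma_{f_0}(\D))^*_{D'\times\C}
\]
is dense in the part of $X$ over $D'$.

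Let $\mathcal S_j$ be the fiber product of $\R_1,\dots,\R_j$ over $D'$, with projection $\pi$. The slits of different steps are disjoint, so $\mathcal S_j$ is a connected Riemann surface. The function $W_j=\sum_{k\le j}y_k(x_k,\xi^0)$ is holomorphic on it. Since the orbit of $\xi^0$ is dense, the image of $(\pi,W_j)$ is dense in the part of $X_j$ over $D'$.

At the end of step $j$ choose a finite set $P_j\subset\mathcal S_j$ whose image is $1/j$-dense in that part. Let $\Delta$ be the disk $|z|\le1/2$ on the sheet $(e,\dots,e)$. Choose a smoothly bounded domain $\mathcal S_j'\Subset\mathcal S_j$ which contains $\Delta$ and $P_j$. Let $\omega_j$ be the harmonic measure of $\Delta$ in $\mathcal S_j'$, extended by $1$ to $\Delta$. Put $\kappa_j=\min_{P_j}\omega_j>0$.

At each step $k>j$ we take $B_k$ disjoint from $\pi(P_j)$. We also take $\tau$ so small that the function $g=g_k$ of \eqref{tau} satisfies
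\[
g_k\le2^{-k}\kappa_j\quad\text{on }\pi(P_j).
\]
Recall that $g_k$ is positive and superharmonic, and exceeds $2$ on the slits of step $k$.

Let $x\in P_j$, $z=\pi(x)$ and $w=W_j(x)+\sum_{k>j}e_k(z)$. We show that $(z,w)\in H$. This is clear for $x\in\Delta$, so assume $x\notin\Delta$. For $m>j$ consider
\[
H_m=W_j+\sum_{j<k\le m}e_k\circ\pi+\sum_{k>m}e_k(z).
\]
These functions are holomorphic on $\mathcal S_j'$ away from the slits of steps $j+1,\dots,m$. They are uniformly bounded, $H_m(x)=w$, and $H_m\to f_0$ uniformly on $\Delta$.

Let $u$ be plurisubharmonic on $D'\times\C$ and equal to $-\infty$ on $\Gamma_{f_0}(\D)$. We may assume that $u\le0$ on a compact set which contains the images of $\mathcal S_j'$ under all the maps $(\pi,H_m)$. Given $N$, choose $m$ so large that $u(\pi,H_m)\le-N$ on $\Delta$. The function
\[
u(\pi,H_m)+N\Big(\omega_j-\sum_{j<k\le m}g_k\circ\pi\Big)
\]
is subharmonic on $\mathcal S_j'$ outside $\Delta$ and the slits just mentioned. Its upper limits at the boundary of this set are non-positive. The maximum principle gives $u(z,w)\le-N\kappa_j/2$. As $N$ was arbitrary, $(z,w)\in H$. Since $|w-W_j(x)|\le\varepsilon_j<1/j$, the density of $H$ follows.

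Finally we cut the hull off at $|z|=2$. Define polynomials
\[
p_k(z)=\sum_{l\le k}t_l(z/2)^{n_l}
\]
by induction, and put $Z_k=\{(z,w+p_k(z)):(z,w)\in X\}$. These sets are complete pluripolar in $D\times\C$. Take $0<t_k\le2^{-k}$ with $t_k\le2^{-k}\varepsilon(Z_l,l)$ for all $l<k$. Then take $n_k$ so large that $|p_k|\ge k$ for $2+1/k\le|z|\le3$. The $p_k$ converge uniformly on $\overline{D'}$ to a function $p$. Put
\[
f=f_0+p,\qquad K=\{(z,w+p(z)):(z,w)\in X,\ |z|\le2\}.
\]

For $|z|\le2$ the fiber $Z_k(z)$ is within Hausdorff distance $\varepsilon(Z_k,k)$ of $K(z)$. For $|z|>2$ it tends to infinity. So the function \eqref{psi} equals $-\infty$ exactly on the compact set $K$. By Theorem \ref{Col}, $K$ is complete pluripolar in $\C^2$. Hence $K$ contains $(\Gamma_f(\D))^*_{\C^2}$.

The map $(z,w)\mapsto(z,w+p(z))$ is an automorphism of $D'\times\C$. It carries $H$ into $(\Gamma_f(\D))^*_{\C^2}$, and the image of $H$ is dense in $K$. Thus $K$ is the closure of the hull. The same automorphism transfers the remaining properties from $X$ to $K$.
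\end{proof}

\end{document}
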